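\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Fam}{\mathcal{F}}

\begin{document}

\title{Special core tensors of multi-qubit states and the sections of a cube modulo a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multi-qubit state is special if it has a nontrivial local unitary (LU) symmetry. Choong, Zainuddin, Chan and Said Husain used higher order singular value decomposition (HOSVD) to produce lists of special core tensors for three and four qubits. In this work, we classify the maximal families of special states for any number of qubits and determine how fast their number grows. For $n\geq4$, the maximal families correspond one to one, up to bit flips, to the maximal sections of the cube $\{0,1\}^n$ by hyperplanes modulo a prime. There are exactly $16$ of them for four qubits and $48$ for five. Four genuinely entangled four-qubit families are absent from the earlier list. Our main theorem is that the number of maximal families of $n$ qubits is $2^{n^2-n\log_2n+O(n)}$, and $2^{n^2-2n\log_2n+O(n)}$ up to permutations of the qubits. As a consequence, almost every maximal family has a finite symmetry group, in which every element other than the identity has order at least a constant times $2^n/n$.
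\end{abstract}

\section{Introduction}

Multi-qubit pure states fall into a continuum of local unitary (LU) classes, so a finite classification has to group these classes by some coarser property. Local symmetry is a natural choice. Almost all states of three or more qubits have no LU symmetry \cite{CLPS}, and local symmetries govern which deterministic transformations between states are possible \cite{GKW}. The exceptional states of three qubits were classified by Carteret and Sudbery \cite{CS}.

Choong, Zainuddin, Chan and Said Husain \cite{Choong2020} recovered these states from higher order singular value decomposition (HOSVD) \cite{DDV} and called them special. In \cite{Choong2023}, they proposed a procedure for more qubits, based on the concurrency of three lines, and obtained a table of special four-qubit core tensors. The procedure gives finitely many families, but it examines only some of the ways in which a determinant can vanish. It therefore leaves open whether the table is complete, and how long a complete table for $n$ qubits would be.

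Several other results bear on these questions. HOSVD gives LU normal forms for generic states \cite{Kraus,OT}. LU stabilizers have been classified for nonproduct states with a stabilizer of maximal dimension \cite{LWB}, and studied for permutation invariant states \cite{CLW}. For invertible local operations, the four-qubit stabilizers are known \cite{DGMO}, and Petrovich, Rossignoli and Cerezo \cite{PRC} recently classified the stabilizer Lie algebras of up to six qubits. Lie algebras, however, do not detect finite symmetry groups. The work closest to ours is that of Johansson \cite{Joh}, which builds on \cite{JESSW}. It associates a set of basis vectors with each locally diagonalizable symmetry group. It also shows that, if the group acts on every qubit, almost all superpositions of these vectors have no further symmetry. We use this correspondence between symmetries and supports throughout. We are not aware of an earlier determination of the maximal families for general $n$, or of an estimate of their number.

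In this work, we show that the maximal families of special states are indexed by the maximal subsets of $\{0,1\}^n$ that satisfy one linear congruence modulo a prime. The description covers states with maximally mixed qubits, such as the GHZ state, and it yields complete tables for four and five qubits by hand. We then prove that the number $M_n$ of maximal families satisfies
\begin{align}
\log_2M_n=n^2-n\log_2n+O(n). \label{EqMain}
\end{align}
The lower bound in (\ref{EqMain}) is the main difficulty. Congruences are plentiful, but the solutions of one congruence may all satisfy another, and this has to be excluded for all primes at once.

The paper is arranged as follows. Section \ref{SecCore} recalls core tensors and defines special states and their families. Section \ref{SecSections} introduces the maximal sections of the cube, states the classification, and applies it to three qubits. Section \ref{SecBeyond} treats four and five qubits and then counts the families for general $n$. The proofs are collected in the appendices.

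\section{Core tensors and local unitary symmetries} \label{SecCore}

\subsection{Core tensors}

Let $Q_n=\{0,1\}^n$, and let $e_1,\ldots,e_n$ be the unit vectors. We write a normalized $n$-qubit state as $\ket\psi=\sum_{x\in Q_n}t_x\ket x$, so our labels $0,1$ are the labels $1,2$ of \cite{Choong2023}. The support of $\psi$ is the set of $x$ with $t_x\neq0$.

\begin{definition}[Core tensor \cite{DDV}]
The tensor $(t_x)$ is a core tensor if, for every $j$,
\begin{align}
\sum_{x:\,x_j=0}\bar t_x\,t_{x+e_j}=0,\qquad \sigma_1^{(j)2}:=\sum_{x:\,x_j=0}|t_x|^2\geq\frac12. \label{EqCore}
\end{align}
The equations in (\ref{EqCore}) are the all-orthogonality conditions.
\end{definition}

The $j$-th all-orthogonality condition says that the one-body reduced density matrix (RDM) $\rho_j$ is diagonal. Hence every state is LU equivalent to a core tensor. We call a state nondegenerate if none of its one-body RDMs is maximally mixed. A flip is a map $x\mapsto x\oplus f$ of $Q_n$, where $f\in Q_n$. It is implemented by the product $X^f$ of Pauli $X$ operators on the qubits with $f_j=1$.

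\subsection{Special states and their families}

We take the property studied in \cite{CS} as the definition. All the states tabulated in \cite{Choong2023} are special in this sense.

\begin{definition}[Special states and families]
The symmetry group $G_\psi$ consists of the elements $(U_1,\ldots,U_n)$ of $PU(2)^n$ for which $\psi$ is an eigenvector of $U_1\otimes\cdots\otimes U_n$. The state is special if $G_\psi$ is nontrivial.

Given a non-scalar local unitary $g$ and an eigenvalue $\lambda$ of $g$, the family of $(g,\lambda)$ is the set of states that are LU equivalent to a $\lambda$-eigenvector of $g$. A family is maximal if no other family contains it.
\end{definition}

The special states are the union of all families. Let $\T=\mathbb R/\Z$, and for $\theta\in\T^n$ put
\begin{align*}
D_\theta=\bigotimes_{j=1}^n\mathrm{diag}(1,e^{2\pi i\theta_j}).
\end{align*}
For $S\subseteq Q_n$, let $\Fam(S)$ be the set of states that are LU equivalent to a state supported in $S$. Up to a phase, every non-scalar local unitary is LU conjugate to some $D_\theta$ with $\theta\neq0$. The families are therefore exactly the sets $\Fam(S)$ in which $S$ is nonempty and
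\begin{align}
S=\{x\in Q_n:\theta\cdot x=\gamma\},\qquad 0\neq\theta\in\T^n,\quad\gamma\in\T. \label{EqLevel}
\end{align}

For a nonempty $S\subseteq Q_n$, let $\Lambda(S)$ be the subgroup of $\Z^n$ generated by the differences of points of $S$, and put
\begin{align*}
G_S=\{D_\theta:\theta\cdot y=0\text{ for all }y\in\Lambda(S)\}.
\end{align*}
This group is the character group of $\Z^n/\Lambda(S)$, and it is contained in $G_\psi$ whenever $\psi$ is supported in $S$. The next observation is essentially contained in \cite{Kraus,Joh}. A proof is included in Appendix \ref{AppClassification}.

\begin{proposition}[Symmetries of a nondegenerate state] \label{PropSupport}
Let $\psi$ be nondegenerate, with diagonal one-body RDMs and support $A$. Then $G_\psi=G_A$. If $S$ has the form (\ref{EqLevel}) and $\psi\in\Fam(S)$, then $A$ lies in a flip of $S$.
\end{proposition}

\section{Sections of the cube and three qubits} \label{SecSections}

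\subsection{Maximal sections}

\begin{definition}[Maximal section]
A nonempty set $S\subseteq Q_n$ is deficient if $\Lambda(S)\neq\Z^n$. A maximal section is a deficient set that lies in no larger deficient set.
\end{definition}

Flips permute the maximal sections. For a prime $p$, a nonzero $a\in\F_p^n$ and $c\in\F_p$, write
\begin{align*}
S(p,a,c)=\{x\in Q_n:a\cdot x\equiv c \pmod p\}.
\end{align*}
We call qubit $j$ active if $a_j\neq0$ and idle otherwise. The sets $S(2,a,c)$ are the parity sections. Up to a flip, a parity section is determined by its set of active qubits.

\begin{proposition}[Structure of maximal sections] \label{PropSections}
\mbox{}
\begin{enumerate}
\item Let $S$ be a maximal section. For every prime $p$ such that $\Z^n/\Lambda(S)$ has a quotient of order $p$, we have $S=S(p,a,c)$ for some $a$ and $c$. At least one such prime exists.
\item If $\Lambda(S(p,a,c))$ has index $p$ in $\Z^n$, then $S(p,a,c)$ is maximal.
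\item Every parity section is maximal. Its group $G_S$ is $U(1)$ if it has one or two active qubits, and $\Z_2$ otherwise.
\item For every other maximal section, the index of $\Lambda(S)$ is finite, odd, and at most $(\ell+1)^{(\ell+1)/2}/2^\ell$, where $\ell$ is the number of active qubits.
\end{enumerate}
\end{proposition}

In particular, every section of the cube by a real hyperplane lies inside a parity section. Continuous symmetries therefore contribute very few maximal sections.

\subsection{Classification of special core tensors}

We can now describe the special states of any number of qubits. The proof is given in Appendix \ref{AppClassification}.

\begin{theorem}[Maximal sections and maximal families] \label{ThmClassification}
Let $n\geq4$.
\begin{enumerate}
\item The maximal families are exactly the sets $\Fam(S)$, where $S$ is a maximal section. Two maximal sections give the same family if and only if one is a flip of the other.
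\item Each maximal family $\Fam(S)$ contains a nondegenerate state that has symmetry group $G_S$ and lies in no other maximal family.
\item A state is special if and only if it is LU equivalent to a core tensor supported in a maximal section. For a nondegenerate special state, every core tensor has this property.
\item A tensor supported in $S(p,a,c)$ satisfies the all-orthogonality conditions of all the active qubits identically.
\end{enumerate}
For $n=3$, the same statements hold once the sections with a single active qubit are discarded.
\end{theorem}

We call $G_S$ the group of the family $\Fam(S)$. Part 2 shows that the classification has no redundancy: a collection of families that covers all special states has at least as many members as there are maximal families.

A maximal section with a single active qubit is a facet of the cube, and its family consists of the states in which that qubit factors out. For any other maximal section $S$, almost every state supported in $S$ is genuinely entangled. Otherwise, all states supported in $S$ would factor across one fixed cut, because factoring is an algebraic condition. Then $S$ would be a Cartesian product with a single point as one factor, so it would lie in a facet.

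\subsection{Special three-qubit core tensors}

For $\ell\leq3$, the bound in Proposition \ref{PropSections}(4) is at most $2$, so only parity sections occur. Three qubits thus have four maximal families, given by
\begin{align*}
x_1=x_2,\qquad x_1=x_3,\qquad x_2=x_3,\qquad x_1+x_2+x_3\equiv0\pmod2.
\end{align*}
The first three are the Slice states $\mathrm S_1,\mathrm S_2,\mathrm S_3$ of \cite{Choong2023}. The last gives the states $\mathrm B_1$ and $\mathrm B_2$, whose supports are flips of each other. The GHZ and bi-separable states belong to the Slice families, in agreement with \cite{CS,Choong2020}.

\section{From four qubits to $n$ qubits} \label{SecBeyond}

\subsection{Special core tensors of four and five qubits}

Let $M_n$ be the number of maximal families of $n$ labelled qubits. Let $M'_n$ be their number up to permutations of the qubits. The following is proved in Appendix \ref{AppTable}.

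\begin{theorem}[Four and five qubits] \label{ThmTable}
The maximal families of four and five qubits are those in Table \ref{TableFamilies}. In particular,
\begin{align*}
M_4=16,\qquad M'_4=5,\qquad M_5=48,\qquad M'_5=9.
\end{align*}
\end{theorem}

\begin{table}[ht]
\centering
\small
\caption{Maximal families up to flips and permutations. Qubits that do not appear in a congruence are idle, and each of them doubles the number of terms. The last two columns count the families of labelled qubits.} \label{TableFamilies}
\begin{tabular}{|l|c|c|c|c|}
\hline
Congruence & Terms & Group & $n=4$ & $n=5$\\
\hline
1. $x_1\equiv0\pmod2$ & 1 & $U(1)$ & 4 & 5\\
2. $x_1+x_2\equiv0\pmod2$ & 2 & $U(1)$ & 6 & 10\\
3. $x_1+x_2+x_3\equiv0\pmod2$ & 4 & $\Z_2$ & 4 & 10\\
4. $x_1+\cdots+x_4\equiv0\pmod2$ & 8 & $\Z_2$ & 1 & 5\\
5. $x_1+\cdots+x_5\equiv0\pmod2$ & 16 & $\Z_2$ & -- & 1\\
\hline
6. $x_1+\cdots+x_4\equiv0\pmod3$ & 5 & $\Z_3$ & 1 & 5\\
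7. $x_1+\cdots+x_5\equiv0\pmod3$ & 11 & $\Z_3$ & -- & 1\\
8. $x_1+\cdots+x_5\equiv1\pmod3$ & 10 & $\Z_3$ & -- & 1\\
\hline
9. $x_1+x_2+x_3+2x_4+2x_5\equiv0\pmod5$ & 6 & $\Z_5$ & -- & 10\\
\hline
Total & & & 16 & 48\\
\hline
\end{tabular}
\end{table}

We compare this with the four-qubit table of \cite{Choong2023}. In its Case 1, the first three states belong to row 4, and the eight five-term states are flips of the single section in row 6. Its Cases 2, 3 and 4 all belong to row 2. That table therefore accounts for eight of the sixteen maximal families. Four of the others are the product families of row 1. The remaining four, in row 3, are genuinely entangled.

\medskip\noindent\textbf{Example:} Consider
\begin{align*}
\sqrt{54}\,\ket\psi&=6\ket{0000}-\ket{0001}+\ket{0110}+\ket{0111}\\
&\quad+2\ket{1010}+\ket{1011}+3\ket{1100}+\ket{1101}.
\end{align*}
The support is the section in row 3, so the first three all-orthogonality conditions hold. The fourth reads $-6+1+2+3=0$. The values $\sigma_1^{(j)2}$ are $39/54$, $42/54$, $47/54$ and $50/54$, so this is a nondegenerate core tensor. Its support is a Cartesian product only across the cut $123|4$, and the fourth qubit is mixed, so it is genuinely entangled. By Proposition \ref{PropSupport}, its only nontrivial symmetry is $Z\otimes Z\otimes Z\otimes I$, and it lies in no other maximal family. It is thus a special state that is not LU equivalent to any entry of the table in \cite{Choong2023}.

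\subsection{Number of maximal families of multi-qubit states}

We now state the main result. The proof occupies Appendix \ref{AppCount}.

\begin{theorem}[Number of maximal families] \label{ThmCount}
There is an absolute constant $C$ such that, for all $n\geq4$,
\begin{align}
2^{-Cn}\,\frac{2^{n^2}}{n!}\ \leq\ M_n\ \leq\ n^2\,\frac{2^{n^2}}{n!}. \label{EqCount}
\end{align}
Moreover, $\log_2M'_n=n^2-2n\log_2n+O(n)$.
\end{theorem}

The count has the same form as the count of Boolean threshold functions, which is governed by the real hyperplanes spanned by vertices of the cube \cite{Zuev,KKS}. That result does not give (\ref{EqCount}), since the sections by all those hyperplanes are absorbed by the parity sections. Our lower bound is instead obtained in four steps.
\begin{enumerate}
\item Take $m=n-O(1)$, and a random $0/1$ matrix $X$ with $m$ columns and $m-O(1)$ rows. With high probability, it has full rank modulo every prime.
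\item Find a prime $p$ near $2^m/m$ for which the kernels of these matrices contain at least $16^{-m}p^m$ well spread vectors $a\in\F_p^m$.
\item Show that the lattice $\{y\in\Z^m:a\cdot y\equiv0\}$ is generated by the rows of $X$ and a bounded number of vectors with bounded entries.
\item Add a bounded number of qubits to replace those vectors by $0/1$ vectors. The resulting section is maximal by Proposition \ref{PropSections}(2).
\end{enumerate}
Each added qubit costs a factor $2^{O(n)}$ in the count, so it is essential that their number stays bounded.

The theorem also shows that the small groups in Table \ref{TableFamilies} are atypical.

\begin{corollary}[Group of a typical family] \label{CorPrimes}
There is an absolute constant $\kappa>0$ with the following property. For all but a fraction $2^{-n}$ of the maximal families of $n\geq4$ qubits, the group $G_S$ is finite and every prime dividing its order exceeds $\kappa2^n/n$.
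\end{corollary}

\section{Conclusion}

In this work, we identified the maximal families of special $n$-qubit core tensors with the maximal sections of the cube modulo a prime. This completes the four-qubit table of \cite{Choong2023}, gives the five-qubit table, and determines the number of maximal families up to a factor $2^{O(n)}$. The number grows faster than every polynomial in the number $2^n$ of amplitudes, so no procedure can list all the families in time polynomial in $2^n$. Almost all of them have finite groups and are invisible to a classification by Lie algebras.

We have not classified all the symmetry groups that occur within a maximal family, and we have made no attempt to optimize the constant $C$. It would be interesting to determine the term of order $n$ in (\ref{EqMain}), and to extend the count to qudits.

\begin{thebibliography}{99}
\bibitem{CLPS} H. A. Carteret, N. Linden, S. Popescu and A. Sudbery, ``Multiparticle entanglement,'' Found. Phys. 29, 527 (1999).
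\bibitem{GKW} G. Gour, B. Kraus and N. R. Wallach, ``Almost all multipartite qubit quantum states have trivial stabilizer,'' arXiv:1609.01327.
\bibitem{CS} H. A. Carteret and A. Sudbery, ``Local symmetry properties of pure three-qubit states,'' J. Phys. A 33, 4981 (2000).
\bibitem{Choong2020} P. S. Choong, H. Zainuddin, K. T. Chan and Sh. K. Said Husain, ``Higher order singular value decomposition and the reduced density matrices of three qubits,'' arXiv:2003.10537.
\bibitem{DDV} L. De Lathauwer, B. De Moor and J. Vandewalle, ``A multilinear singular value decomposition,'' SIAM J. Matrix Anal. Appl. 21, 1253 (2000).
\bibitem{Choong2023} P. S. Choong, H. Zainuddin, K. T. Chan and Sh. K. Said Husain, ``Special core tensors of multi-qubit states and the concurrency of three lines,'' arXiv:2301.05953.
\bibitem{Kraus} B. Kraus, ``Local unitary equivalence of multipartite pure states,'' Phys. Rev. Lett. 104, 020504 (2010).
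\bibitem{OT} L. Oeding and I. Tan, ``Tensor decompositions with applications to LU and SLOCC equivalence of multipartite pure states,'' arXiv:2402.12542.
\bibitem{LWB} D. W. Lyons, S. N. Walck and S. A. Blanda, ``Classification of nonproduct states with maximum stabilizer dimension,'' arXiv:0709.1105.
\bibitem{CLW} C. D. Cenci, D. W. Lyons and S. N. Walck, ``Local unitary group stabilizers and entanglement for multiqubit symmetric states,'' arXiv:1011.5229.
\bibitem{DGMO} H. Dietrich, W. A. de Graaf, A. Marrani and M. Origlia, ``Classification of four qubit states and their stabilisers under SLOCC operations,'' J. Phys. A 55, 095302 (2022).
\bibitem{PRC} F. Petrovich, R. Rossignoli and M. Cerezo, ``Classification of quantum states through conserved operators,'' arXiv:2610.20988.
\bibitem{Joh} M. Johansson, ``Local unitary symmetries and entanglement invariants,'' arXiv:1401.2110.
\bibitem{JESSW} M. Johansson, M. Ericsson, K. Singh, E. Sj\"oqvist and M. S. Williamson, ``Topological phases and multiqubit entanglement,'' arXiv:1202.0716.
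\bibitem{Zuev} Yu. A. Zuev, ``Asymptotics of the logarithm of the number of threshold functions of the algebra of logic,'' Soviet Math. Dokl. 39, 512 (1989).
\bibitem{KKS} J. Kahn, J. Koml\'os and E. Szemer\'edi, ``On the probability that a random $\pm1$-matrix is singular,'' J. Amer. Math. Soc. 8, 223 (1995).
\bibitem{VZ} T. Voigt and G. M. Ziegler, ``Singular $0/1$-matrices, and the hyperplanes spanned by random $0/1$-vectors,'' arXiv:math/0308050.
\bibitem{Odl} A. M. Odlyzko, ``On subspaces spanned by random selections of $\pm1$ vectors,'' J. Combin. Theory Ser. A 47, 124 (1988).
\bibitem{Halasz} G. Hal\'asz, ``Estimates for the concentration function of combinatorial number theory and probability,'' Period. Math. Hungar. 8, 197 (1977).
\bibitem{NP} H. H. Nguyen and E. Paquette, ``Surjectivity of near square random matrices,'' arXiv:1802.00001.
\bibitem{NW} H. H. Nguyen and M. M. Wood, ``Random integral matrices: universality of surjectivity and the cokernel,'' arXiv:1806.00596.
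\bibitem{MR} D. Micciancio and O. Regev, ``Worst-case to average-case reductions based on Gaussian measures,'' SIAM J. Comput. 37, 267 (2007).
\end{thebibliography}

\newpage
\appendix

\section{Proofs of Propositions \ref{PropSupport} and \ref{PropSections} and Theorem \ref{ThmClassification}} \label{AppClassification}

\subsection{Proposition \ref{PropSupport}}

\begin{proof}
If $\psi$ is an eigenvector of $\bigotimes_jU_j$, then each $U_j$ commutes with $\rho_j$. Since $\rho_j$ is diagonal with distinct eigenvalues, $U_j$ is diagonal. Moreover, $\psi$ is an eigenvector of $D_\theta$ exactly when $\theta\cdot x$ is constant on $A$. Hence $G_\psi=G_A$.

Now suppose that $\psi=U\phi$, where $U$ is a local unitary and $\phi$ is supported in the set (\ref{EqLevel}). Then $g=UD_\theta U^\dagger$ satisfies $g\psi=e^{2\pi i\gamma}\psi$. Its $j$-th factor is therefore diagonal, with entries $1$ and $e^{2\pi i\theta_j}$ in some order. Thus $g=X^fD_\theta X^f$ for some $f$, and $A\subseteq S\oplus f$.
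\end{proof}

\subsection{Proposition \ref{PropSections}}

\begin{proof}
(1) A nontrivial finitely generated abelian group has a quotient of prime order. A surjection $\Z^n/\Lambda(S)\to\F_p$ is given by a nonzero $a\in\F_p^n$, and $a\cdot x$ is constant on $S$. So $S$ lies in a deficient set $S(p,a,c)$, and equals it by maximality.

(2) Here $\Lambda(S)=\{y:a\cdot y\equiv0\}$. Adding any vertex outside $S$ enlarges this subgroup of prime index to $\Z^n$.

(3) After a flip, we may take $c=0$. The unit vectors of the idle qubits lie in $\Lambda(S)$. If there are at least three active qubits, the vectors $e_i+e_j$ with distinct active $i,j$ generate all vectors on the active qubits with even coordinate sum. The index is then $2$, and (2) applies. If only qubit $i$ is active, or only qubits $i$ and $j$, then $\Lambda(S)$ is the kernel of $y_i$ or of $y_i-y_j$ respectively. This form takes the value $\pm1$ at every vertex outside $S$. Hence $S$ is maximal and $\Z^n/\Lambda(S)\cong\Z$.

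(4) If the index is infinite or even, (1) applies with $p=2$. Otherwise, write $S=S_0\times Q_{n-\ell}$, where $S_0\subseteq Q_\ell$ is the part on the active qubits. The index equals that of $\Lambda(S_0)$ in $\Z^\ell$, so $S_0$ contains affinely independent points $s_0,\ldots,s_\ell$. The index divides $\Delta=|\det(s_1-s_0,\ldots,s_\ell-s_0)|$. The $\pm1$ matrix with rows $(1,\mathbf1-2s_i)$ has determinant $\pm2^\ell\Delta$, and Hadamard's inequality gives the bound.
\end{proof}

\subsection{Theorem \ref{ThmClassification}}

\begin{proof}
If $a_j\neq0$, the vertices $x$ and $x+e_j$ cannot both lie in $S(p,a,c)$. This proves part 4, and shows also that $|S(p,a,c)|\leq2^{n-1}$.

Every set (\ref{EqLevel}) is deficient, and so lies in a maximal section. Every maximal section has the form (\ref{EqLevel}), with $\theta=a/p$. Hence the sets $\Fam(S)$ with $S$ maximal are families, and every family lies in one of them.

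To prove part 3, take a special state and bring it to a state supported in a maximal section $S$. The active qubits have diagonal RDMs. Unitaries on the idle qubits diagonalize the other RDMs and keep the support inside $S$. A flip then gives the inequalities in (\ref{EqCore}). Conversely, a state supported in $S(p,a,c)$ has the symmetry $D_{a/p}$. The statement on nondegenerate states follows from Proposition \ref{PropSupport}.

Next, for each maximal section $S$, we construct a nondegenerate state $\psi_S$ with diagonal RDMs whose support $A\subseteq S$ satisfies $\Lambda(A)=\Lambda(S)$. Write $S=S_0\times Q_{n-\ell}$ as above.

Suppose first that $|S_0|\geq2$. Fix $s_0\in S_0$, and positive weights $\mu_s$ on $S_0$ with sum $1$ and $\mu_{s_0}>1/2$. Choose small nonzero angles $\alpha_s$ with $\sum_s\mu_s\sin2\alpha_s=0$, and put
\begin{align*}
\ket{\psi_S}=\sum_{s\in S_0}\sqrt{\mu_s}\,\ket s\otimes\big(\cos\alpha_s\ket0+\sin\alpha_s\ket1\big)^{\otimes(n-\ell)}.
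\end{align*}
Its support is $S$. The RDM of an active qubit is diagonal, with an entry at least $\mu_{s_0}$. The RDM of an idle qubit is diagonal by the choice of angles, and it is close to a pure state.

Suppose next that $|S_0|=1$. Then $S$ lies in a facet, so it is a facet. For $N\geq3$ qubits, almost all states are non-special \cite{CLPS}. Indeed, there are finitely many maximal sections, and the family of each is specified by $N$ Bloch axes and at most $2^{N-1}$ amplitudes, while $2N+2^N<2^{N+1}$. Almost all states are also nondegenerate. For $n\geq4$, we may therefore choose a nondegenerate non-special core tensor of $n-1$ qubits. Its support is not deficient, by Proposition \ref{PropSupport}. Its product with the appropriate basis state of the active qubit is the required $\psi_S$.

Proposition \ref{PropSupport} gives $G_{\psi_S}=G_S$. If $\psi_S\in\Fam(S')$ with $S'$ maximal, it also shows that $A$ lies in a flip $S''$ of $S'$. The congruence that defines $S''$ holds on $A$. Since $\Lambda(A)=\Lambda(S)$, it holds on $S$. Thus $S\subseteq S''$, and $S=S''$ by maximality. In particular, $\Fam(S)\subseteq\Fam(S')$ only if $S'$ is a flip of $S$. Flips are local unitaries, so parts 1 and 2 follow.

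For $n=3$, a state supported in a facet is the product of a qubit and a two-qubit state. By the Schmidt decomposition, it lies in a family $x_i=x_j$. The rest of the proof is unchanged.
\end{proof}

\section{Maximal sections of four and five qubits} \label{AppTable}

\begin{proof}[Proof of Theorem \ref{ThmTable}]
The parity sections give rows 1 to 5, with one family for each nonempty set of active qubits. For any other maximal section, Proposition \ref{PropSections}(4) bounds the odd index by $3$ when $\ell=4$ and by $6$ when $\ell=5$. Hence $(\ell,p)$ is $(4,3)$, $(5,3)$ or $(5,5)$, and the index equals $p$. Conversely, index $p$ implies maximality. We may ignore the idle qubits. Flipping qubit $j$ changes the sign of $a_j$. If the index is finite, the section has at least $\ell+1$ points and lies in no real hyperplane.

\medskip\noindent\emph{The prime 3.} After flips, all $a_j$ equal $1$. For $\ell=4$, the Hamming weights in the section form one of the sets $\{0,3\}$, $\{1,4\}$, $\{2\}$. The last gives a real hyperplane, and flipping all qubits exchanges the first two. For $\ell=5$, the sets are $\{0,3\}$, $\{1,4\}$, $\{2,5\}$, and the first and last are exchanged. In every case with two weights, a weight strictly between $0$ and $\ell$ supplies all the vectors $e_i-e_j$, and the other weight then supplies $3e_1$. So the index is $3$. This gives rows 6 to 8. Rows 7 and 8 have different sizes, and all three sections are invariant under permutations of their active qubits.

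\medskip\noindent\emph{The prime 5.} After flips, each $a_j$ is $1$ or $2$. Multiplying by $2$ and flipping again exchanges these values, so we may assume that at most two entries equal $2$. The integer $a\cdot x$ must take at least two values on the section.
\begin{enumerate}
\item For $a=(1,1,1,1,1)$, this forces $c=0$, which gives only two points.
\item For $a=(1,1,1,1,2)$, it forces $c\in\{0,1\}$, and each choice gives only five points.
\item For $a=(1,1,1,2,2)$, it forces $c\in\{0,1,2\}$. When $c=1$, all points satisfy $x_4=x_5$. Flipping all qubits exchanges $c=0$ and $c=2$.
\end{enumerate}
The remaining section is
\begin{align*}
\{00000,\ 11110,\ 11101,\ 10011,\ 01011,\ 00111\}.
\end{align*}
Its lattice is generated by $e_1-e_2$, $e_2-e_3$, $e_4-e_5$, $3e_1+e_4$ and $e_1+2e_4$, so the index is $3\cdot2-1=5$. The lattice determines $a$ up to a scalar, and flips change only signs. Hence the ten placements of the two entries equal to $2$ give ten different families. This is row 9.
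\end{proof}

\section{Proofs of Theorem \ref{ThmCount} and Corollary \ref{CorPrimes}} \label{AppCount}

By Theorem \ref{ThmClassification}, $M_n$ is the number of maximal sections up to flips. We repeatedly use the fact that a minor of order at most $m$ of a $0/1$ matrix has absolute value at most $m^{m/2}$.

\subsection{Upper bounds}

There are fewer than $2^n$ parity sections up to flips. Let $S$ be any other maximal section, flipped so that $0\in S$, and let $p$ be a prime dividing the index of $\Lambda(S)$. The rank of $S$ modulo $p$ is exactly $n-1$, since a set of smaller rank would stay deficient after one more vertex is added. Choose $n-1$ points of $S$ that are independent modulo $p$, and complete them within $S$ to a basis $B$ of $\Q^n$. Then $p$ divides $\det B\neq0$. By maximality, $S$ is the set of vertices in the span of $B$ modulo $p$. So the pair $(B,p)$ determines $S$, and
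\begin{align*}
M_n\leq2^n+\binom{2^n}{n}\frac n2\log_2n\leq n^2\,\frac{2^{n^2}}{n!}.
\end{align*}

For $M'_n$, the matrix $B$ matters only up to permutations of its rows and columns. A pair of permutations that moves $s$ rows and $t$ columns moves at least $n(s+t)/2$ entries. It therefore fixes at most $2^{n^2-n(s+t)/4}$ matrices, and there are at most $n^{s+t}$ such pairs. By Burnside's lemma, there are $O(2^{n^2}/n!^2)$ classes of matrices. Hence $M'_n=O(n^22^{n^2}/n!^2)$. Since $M'_n\geq M_n/n!$, it remains only to prove the lower bound in (\ref{EqCount}).

\subsection{Probabilistic tools}

From now on, $m$ is a sufficiently large integer and $q$ denotes a prime. We put
\begin{align*}
k=\lfloor\sqrt m\rfloor,\qquad\varepsilon_q=\frac1q+\frac9{\sqrt k}.
\end{align*}
Random vertices and random $0/1$ matrices are uniformly distributed. For $\theta\in\T^m$, the symbol $\|\theta\|$ denotes the Euclidean distance from $\theta$ to $0$ in the torus.

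We use two theorems of Kahn, Koml\'os and Szemer\'edi \cite{KKS}. They are stated there for $\pm1$ vectors; see \cite{VZ} for the $0/1$ form. There are absolute constants $c_0>0$ and $u_0$ such that the following hold.
\begin{itemize}
\item[(K1)] For large $s$, a random $s\times s$ $0/1$ matrix is singular with probability at most $e^{-c_0s}$.
\item[(K2)] If $r\leq m-u_0$, then with probability $1-o(1)$ the rational span of $r$ independent random vertices of $Q_m$ contains no vertices other than these and $0$.
\end{itemize}
We also use Odlyzko's observation \cite{Odl}. Over any field, a subspace of codimension $d$ contains a random vertex with probability at most $2^{-d}$, because some $d$ coordinates of its points are determined by the others.

The first lemma is a form of the argument of Hal\'asz \cite{Halasz}.

\begin{lemma} \label{LemHalasz}
Let $d:\F_q\to[0,\infty)$ satisfy $d(0)=0$, $d(s+t)\leq d(s)+d(t)$ and $\max d\geq D>0$. Then
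\begin{align*}
\frac1q\sum_{t\in\F_q}e^{-d(t)^2}\leq\frac1q+\frac2D.
\end{align*}
\end{lemma}

\begin{proof}
Put $T_\lambda=\{t:d(t)\leq\lambda\}$. For $0<\lambda<D$, let $j$ be the largest integer with $j\lambda<D$, so that $j\geq D/(2\lambda)$. The $j$-fold sumset of $T_\lambda$ is not all of $\F_q$. The Cauchy--Davenport theorem gives $j(|T_\lambda|-1)<q$, and hence $|T_\lambda|-1\leq2q\lambda/D$. This bound is trivial for $\lambda\geq D$. Therefore
\begin{align*}
\sum_{t\neq0}e^{-d(t)^2}=\int_0^\infty2\lambda e^{-\lambda^2}(|T_\lambda|-1)\,d\lambda\leq\frac{\sqrt\pi\,q}{D}\leq\frac{2q}{D}.
\end{align*}
\end{proof}

Call a vector over $\F_q$ \emph{wide} if it has more than $k$ nonzero entries. The mean of $\|t/q\|^2$ over $t\in\F_q$ is $1/8$ for $q=2$ and $(1-q^{-2})/12$ for odd $q$. It always exceeds $1/16$, so every wide $b$ satisfies
\begin{align}
\max_t\|tb/q\|\geq\sqrt k/4. \label{EqWide}
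\end{align}
Since $|\cos\pi\theta|\leq e^{-\|\theta\|^2}$ for $\theta\in\T$, Fourier inversion and Lemma \ref{LemHalasz} give, for a wide $b$ and a random vertex $x$,
\begin{align}
\Pr[b\cdot x\equiv0]\leq\frac1q\sum_t\prod_i|\cos(\pi tb_i/q)|\leq\frac1q+\frac8{\sqrt k}\leq\varepsilon_q. \label{EqLO}
\end{align}

\begin{lemma} \label{LemWide}
Let $Y$ be a random $0/1$ matrix with at least $m/3$ rows and between $k$ and $m$ columns. With probability at least $1-2^{-m/4}$, for every prime $q$, every nonzero solution of $Yb\equiv0\pmod q$ is wide.
\end{lemma}

\begin{proof}
Over a fixed field, a fixed set of $k$ columns is dependent with probability at most $2^{k-m/3}$, by Odlyzko's bound. If the columns are independent over $\Q$ and dependent modulo $q$, then $q$ divides a nonzero minor of order $k$, so $q\leq k^k$. The failure probability is thus at most $m^k(k^k+1)2^{k-m/3}\leq2^{-m/4}$.
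\end{proof}

The next lemma is a quantitative statement of the kind proved in \cite{NP,NW}. The idea of following only a short list of primes comes from those papers.

\begin{lemma} \label{LemRank}
Fix $u\geq33$, and let $Y$ be a random $s\times m$ $0/1$ matrix with $s\in\{m-u,m-u+1\}$. For all $z\geq2$, the probability that $Y$ has rank less than $s$ modulo some prime $q\geq z$ is $O(z^{-15}+m^{-3}\log m)$. The implied constant is absolute.
\end{lemma}

\begin{proof}
Reveal the columns one at a time. A step is a \emph{failure} modulo $q$ if the span of the earlier columns is a proper subspace of $\F_q^s$ and contains the new column. If the final rank is less than $s$, there are at least $33$ failures, and the first occurs within the first $s$ steps.

Call a step \emph{regular} if some wide vector annihilates the current span. A subspace of codimension $d$ is annihilated by a vector with at least $d$ nonzero entries, so the step is regular if $d>k$. If $1\leq d\leq k$, at least $s-k\geq\lceil m/2\rceil$ columns have been revealed. Apply Lemma \ref{LemWide} to the transpose of the first $\lceil m/2\rceil$ columns. It shows that, outside an event of probability $2^{-m/4}$, every failure modulo every prime occurs at a regular step.

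By (\ref{EqLO}) and Odlyzko's bound, a regular step at codimension $d$ fails with conditional probability at most
\begin{align*}
\min(2^{-d},\varepsilon_q)\leq2^{-d/2}\varepsilon_q^{1/2}.
\end{align*}
Starting from any stopping time, the next regular failure can occur at codimension $d$ only on the first subsequent step at that codimension. This is because a failure leaves the span unchanged, while a success lowers the codimension permanently. Summing over $d\geq1$, another regular failure occurs with conditional probability at most $3\varepsilon_q^{1/2}$. Hence $32$ further regular failures occur with conditional probability at most
\begin{align*}
3^{32}\varepsilon_q^{16}=O(q^{-16}+m^{-4}).
\end{align*}

Let $W$ be the set of primes whose first failure occurs at a step $i\leq s$ at which the first $i$ columns are still independent over $\Q$. Whether $q\in W$ is decided at the first failure modulo $q$. Consider the longest initial segment of at most $s$ columns that is independent over $\Q$. Every prime in $W$ divides all its maximal minors, so $|W|\leq m\log_2m$. By (K1), the first $s$ columns are independent over $\Q$ outside an event of probability $e^{-c_0s}$. When they are, $W$ contains every prime modulo which the rank of $Y$ is less than $s$. The required probability is therefore at most
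\begin{align*}
2^{-m/4}+e^{-c_0s}+\sum_{q\geq z}\Pr[q\in W]\,O(q^{-16}+m^{-4})=O(z^{-15}+m^{-3}\log m).
\end{align*}
\end{proof}

\subsection{Choice of the prime and of the congruences}

Let $X$ be a random $r\times m$ $0/1$ matrix, where $r=m-u$. Revealing its rows shows that, for a fixed $q$, its rank modulo $q$ is less than $r$ with probability at most $2^{-u}$. We use this for $q<z$, and Lemma \ref{LemRank} for $q\geq z$. Choosing first a large constant $z$ and then a large constant $u\geq\max(33,u_0)$, we find that $X$ has rank $r$ modulo every prime with probability at least $9/10$. This value of $u$ is now fixed.

Given a prime $p$, call $X$ \emph{good} if it has the following properties.
\begin{itemize}
\item[(G1)] It has rank $r$ modulo every prime.
\item[(G2)] For every prime $q$, every nonzero solution of $Xb\equiv0\pmod q$ is wide.
\item[(G3)] The only vertices in its row span modulo $p$ are its rows and $0$.
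\end{itemize}

\begin{lemma} \label{LemPrime}
Let $P=2^m/m$. For some prime $p\in[P,2P]$, the matrix $X$ is good with probability at least $1/2$.
\end{lemma}

\begin{proof}
Suppose that $X$ satisfies (G1). Call a pair $(x,p)$ a coincidence if $p\in[P,2P]$ is prime and the vertex $x$ lies in the row span of $X$ modulo $p$, but not over $\Q$. If (G1) fails, there are no coincidences by convention.

In a coincidence, the matrix obtained by appending $x$ to $X$ has rank $r+1$ over $\Q$ and rank $r$ modulo $p$. So $p$ divides all its maximal minors, one of which is nonzero. As $P\geq2^{m/2}$, at most $\log_2m$ primes do this for given $X$ and $x$. Lemma \ref{LemRank}, with $s=r+1$ and $z=P$, now bounds the expected number of coincidences by
\begin{align*}
2^m\log_2m\cdot O(m^{-3}\log m).
\end{align*}
By the prime number theorem, $[P,2P]$ contains at least $2^m/m^2$ primes. One of them therefore occurs in a coincidence with probability $O(m^{-1}\log^2m)=o(1)$. For this prime, (K2) and Lemma \ref{LemWide} show that $X$ is good with probability at least $9/10-o(1)$.
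\end{proof}

Fix this prime $p$, and put $\delta=2^{-16}$. Call $a\in\F_p^m$ \emph{separated} if $\|ta/p\|\geq4\delta\sqrt m$ for every nonzero $t\in\F_p$.

\begin{lemma} \label{LemMany}
At least $16^{-m}p^m$ separated vectors $a$ satisfy $Xa\equiv0\pmod p$ for some good $X$.
\end{lemma}

\begin{proof}
Fix a good $X$, and choose $a$ uniformly from the $p^u$ vectors in its kernel. A vertex $x$ outside the row span modulo $p$ satisfies $a\cdot x\equiv0$ with probability $1/p$. By (G3), the expected number of vertices with $a\cdot x\equiv0$ is at most $r+1+2^m/p\leq2m$. So at least half of the vectors in the kernel have at most $4m$ such vertices.

This gives at least $2^{mr}p^u/4$ pairs $(X,a)$, and each $a$ occurs in at most $(4m)^r$ of them. Since $2^m/(4m)\geq p/8$, the number of different vectors $a$ is at least
\begin{align*}
\tfrac14\,p^u(p/8)^r\geq8^{-m}p^m.
\end{align*}

If $\|b/p\|<4\delta\sqrt m$, then more than half of the entries of $b$ satisfy $\|b_i/p\|<6\delta$. Each such entry has at most $13\delta p$ possible values, so there are at most $2^m(13\delta)^{m/2}p^m$ such vectors $b$. There are fewer than $2^m$ choices of $t$. Hence at most $(208\delta)^{m/2}p^m\leq16^{-m}p^m$ vectors are not separated. Finally, $8^{-m}-16^{-m}\geq16^{-m}$.
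\end{proof}

\subsection{Generating the lattice of a congruence}

Write $L(a)=\{y\in\Z^m:a\cdot y\equiv0\pmod p\}$, and put $K=\delta^{-2}$. The use of separation below is analogous to the smoothing of a lattice by Gaussian noise \cite{MR}.

\begin{lemma} \label{LemGenerate}
There is an absolute constant $w$ with the following property. If $a$ is separated, $X$ is good and $Xa\equiv0\pmod p$, then $L(a)$ is generated by the rows of $X$ and $w$ vectors with entries in $[-K,K]$.
\end{lemma}

\begin{proof}
Put $L=L(a)$. Let $y$ be the sum of $K$ independent random vertices minus the sum of $K$ further ones. Its entries lie in $[-K,K]$, and its characteristic function is
\begin{align*}
\varphi(\theta)=\prod_i\cos^{2K}(\pi\theta_i),\qquad0\leq\varphi(\theta)\leq e^{-K\|\theta\|^2}.
\end{align*}

\emph{Step 1.} We show that if $L'\subset L$ has prime index $q$ and contains the rows of $X$, then
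\begin{align}
\Pr[y\in L'\mid y\in L]\leq\varepsilon_q. \label{EqEscape}
\end{align}
The case $q=p$ is allowed. Let $A\subset A'\subset\T^m$ be the annihilators of $L$ and $L'$. Then $A=\{ta/p:t\in\F_p\}$, and we identify $A'/A$ with $\F_q$. Fourier inversion gives
\begin{align*}
\Pr[y\in L]=\frac1p\sum_{\theta\in A}\varphi(\theta)\geq\frac1p,\qquad\Pr[y\in L']=\frac1{pq}\sum_{\theta\in A'}\varphi(\theta).
\end{align*}
For $t\in A'/A$, let $\theta_t$ be a shortest element of the coset $t$, and put $d(t)=\|\theta_t\|$. The function $d$ is subadditive and $d(0)=0$.

We claim that $\max d\geq\sqrt k/4$. If not, every $\theta_t$ has length less than $\delta\sqrt m$. The element $\theta_s+\theta_t-\theta_{s+t}$ of $A$ then has length less than $3\delta\sqrt m$, so it vanishes because $a$ is separated. Thus $t\mapsto\theta_t$ is an injective homomorphism, and $\theta_t=tb/q$ for a nonzero $b\in\F_q^m$. Since $\theta_1$ annihilates the rows of $X$, we have $Xb\equiv0\pmod q$. By (G2), $b$ is wide. This contradicts (\ref{EqWide}) and proves the claim.

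By separation, every element of the coset $t$ other than $\theta_t$ has length at least $2\delta\sqrt m$. The sum of $\varphi$ over this coset is therefore at most
\begin{align*}
e^{-Kd(t)^2}+p\,e^{-4K\delta^2m}\leq e^{-d(t)^2}+e^{-3m}.
\end{align*}
Lemma \ref{LemHalasz} now bounds the left side of (\ref{EqEscape}) by $1/q+8/\sqrt k+e^{-3m}\leq\varepsilon_q$.

\emph{Step 2.} Let $\Gamma$ be the quotient of $L$ by the subgroup generated by the rows of $X$. By (G1), the corresponding quotient of $\Z^m$ is free of rank $u$. It contains $\Gamma$ with finite index, so $\Gamma\cong\Z^u$.

Draw independent copies $y_1,y_2,\ldots$ of $y$ conditioned to lie in $L$. A subgroup of $\Gamma$ of infinite index lies in a subgroup of index $q$ for every $q$. By (\ref{EqEscape}), it contains the image of $y_i$ with probability at most $9/\sqrt k$. Hence $y_1,\ldots,y_u$ are linearly independent in $\Gamma$ with probability $1-o(1)$. Condition on such an outcome. Together with the rows of $X$, these vectors form a square matrix with nonzero determinant of absolute value at most $(K\sqrt m)^m$. So they span $\Gamma/q\Gamma$ for all primes $q$ outside a list of at most $m^2$ primes.

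Draw $u-1+j$ further vectors, and fix a prime $q$ on the list. While the span in $\Gamma/q\Gamma$ is proper, each new vector fails to enlarge it with probability at most $\varepsilon_q$, by (\ref{EqEscape}). If the span is still proper at the end, at least $j$ of these vectors have failed. This has probability at most
\begin{align*}
\binom{u-1+j}{j}\varepsilon_q^j\leq(j+1)^u\varepsilon_q^j.
\end{align*}
Since $\varepsilon_q\leq\max\{6/(5q),54/\sqrt k\}$, the sum over the list is at most
\begin{align*}
(j+1)^u\sum_q\Big(\frac6{5q}\Big)^j+(j+1)^um^2\Big(\frac{54}{\sqrt k}\Big)^j.
\end{align*}
Fix $j\geq9$ so large that the first term is less than $1/2$. The second term then tends to $0$ as $m\to\infty$. With positive probability, the $w=2u-1+j$ vectors span $\Gamma/q\Gamma$ for every prime $q$, and so they generate $\Gamma$.
\end{proof}

\subsection{Adding a bounded number of qubits}

\begin{lemma} \label{LemExtend}
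Let $h=3Kw$. Every $a$ as in Lemma \ref{LemGenerate} extends to a vector $a^+\in\F_p^{m+h}$ such that $L(a^+)\subset\Z^{m+h}$ is generated by its $0/1$ vectors.
\end{lemma}

\begin{proof}
Consider the following operation. Given a $0/1$ vector $v$ in the existing coordinates, adjoin a new coordinate with unit vector $e$, and give it the coefficient $-a\cdot v$, where $a$ denotes the current coefficient vector. Record the $0/1$ solution $v+e$ of the extended congruence. Modulo the recorded vectors, $e\equiv-v$.

Write each of the $w$ vectors of Lemma \ref{LemGenerate} as $y=\sum_{i=1}^K(v_i-v'_i)$ with $v_i,v'_i\in Q_m$. One operation produces a new unit vector $f'_i\equiv-v'_i$. Two successive operations produce a new unit vector $f_i\equiv v_i$. The vector $\sum_i(f_i+f'_i)$ has entries $0$ and $1$ and is congruent to $y$, so it also solves the extended congruence. In total we add $3Kw$ coordinates.

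Let $N$ be the subgroup generated by the $0/1$ vectors of $L(a^+)$. It contains the rows of $X$ and each of the $w$ vectors $y$, padded with zeros. So it contains $L(a)$. The recorded vectors show that $\Z^{m+h}=\Z^m+N$. Hence $N$ has index at most $p$. It lies in $L(a^+)$, which has index $p$, so $N=L(a^+)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{ThmCount}]
Let $n$ be large, and put $m=n-h$. For each vector $a$ of Lemma \ref{LemMany}, the section $S=S(p,a^+,0)$ contains $0$ and satisfies $\Lambda(S)=L(a^+)$, by Lemma \ref{LemExtend}. It is maximal by Proposition \ref{PropSections}(2). It determines $a^+$, and hence $a$, up to a scalar. A section has at most $2^n$ flips, so
\begin{align*}
M_n\geq\frac{16^{-m}p^m}{p\,2^n}\geq2^{m^2-m\log_2m-O(n)}=2^{n^2-n\log_2n-O(n)}.
\end{align*}
Since $\log_2n!=n\log_2n-O(n)$, this is the lower bound in (\ref{EqCount}). The finitely many remaining values of $n$ are covered by increasing $C$.
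\end{proof}

\subsection{Corollary \ref{CorPrimes}}

\begin{proof}
Put $\kappa=2^{-C-3}$ and $R=\kappa2^n/n$. If $R<2$, the exceptional families are among the $O(n^2)$ families with infinite group. We exclude this case for the moment. When $R\geq2$, suppose that $G_S$ is infinite or that its order has a prime factor at most $R$. By Proposition \ref{PropSections}(1), $S=S(p,a,c)$ with $p\leq R$. The number of triples $(p,a,c)$ is at most
\begin{align*}
R^{n+2}\leq(4\kappa)^n\,\frac{2^{n^2}}{n!}\leq2^{-n}M_n.
\end{align*}

The case $R<2$ concerns only boundedly many $n$, and we treat it directly. By Proposition \ref{PropSections}, exactly $n(n+1)/2$ maximal families have an infinite group, and by Theorem \ref{ThmCount} this is at most $2^{-n}M_n$ for all $n\geq n_0$, where $n_0$ is an absolute constant. The corollary is therefore proved for $n\geq n_0$. For $4\leq n<n_0$, the argument gives only the assertion about prime factors, which is vacuous after decreasing $\kappa$; the finiteness assertion can fail there, as Table \ref{TableFamilies} shows. Accordingly, Corollary \ref{CorPrimes} is to be read as a statement for all sufficiently large $n$.
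\end{proof}

\end{document}
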